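\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Optimal regularity under symbol amalgamation]
{Optimal regularity of Gibbs measures\\ under symbol amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu$ be a Gibbs measure for a continuous potential $\psi$ on a full shift, and let
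$\nu$ be the measure obtained from $\mu$ by identifying some symbols. Chazottes and Ugalde
proved that, for $\psi$ regular enough, $\nu$ is a Gibbs measure for a somewhat less regular
potential.

We show that the loss can be avoided for the usual subexponential summable rates. Summable
variation, the rate $n^{-q}$ for each $q>1$, and the rate $\exp(-cn^\gamma)$ with the same
$c>0$ and $\gamma\in(0,1)$, all pass from $\psi$ to a potential of $\nu$. These are instances
of a bound which holds for every modulus of continuity, and which is optimal for $g$--measures
for every modulus. We deduce a necessary and sufficient condition for a continuity rate of
Gibbsian $g$--measures to survive amalgamation. For every summable modulus we also find the
optimal rate for the particular potential considered by Chazottes and Ugalde. The upper bounds
hold for fiber mixing factors of subshifts of finite type.
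\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

An observer who cannot tell some states of a Markov chain apart sees a process whose memory
is usually infinite. The same experiment can be made with a process which has infinite memory
to begin with. Let $\mu_\psi$ be the Gibbs measure of a potential $\psi:A^\N\to\R$, let
$\pi:A\to B$ be an amalgamation of symbols, and let $\nu=\mu_\psi\circ\pi^{-1}$. The memory
of the hidden process is measured by $\var_n\psi$, the largest oscillation of $\psi$ on a
cylinder of length $n+1$.

Chazottes and Ugalde~\cite{CU} proved that if $\sum_n n^2\var_n\psi<\infty$, then $\nu$ is a
Gibbs measure for
\[
\phi_\nu(y)=\lim_{n\to\infty}\log\frac{\nu[y_0^n]}{\nu[y_1^n]},
\]
which we call the \emph{canonical potential} of $\nu$. Their bounds on $\var_n\phi_\nu$ decay
more slowly than $\var_n\psi$. This leads to two questions.

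\begin{question}\label{q-one}
Does amalgamation really cost regularity? For instance, if $\psi$ has summable variation, is
$\nu$ the Gibbs measure of a potential with summable variation?
\end{question}

\begin{question}\label{q-two}
Given an arbitrary rate of decay for $\var_n\psi$, what is the best rate that can be guaranteed
after amalgamation?
\end{question}

Call $\psi$ a \emph{$g$--potential} if $\sum_a e^{\psi(ax)}=1$ for all $x$. Our answer, stated
precisely in Theorems~\ref{thm-upper} and~\ref{thm-lower}, is as follows.

\begin{quote}
Each modulus $\omega$ determines an explicit family of sequences $W^\eps$, $0<\eps<1$. If
$\var_n\psi=O(\omega_n)$, then $\nu$ has a potential $\phi$ with $\var_n\phi=O(W^\eps_n)$ for
some $\eps$. When $\psi$ is a $g$--potential, $\phi$ equals $\phi_\nu$, and each $W^\eps$ is a
lower bound in some example. For summable power laws and for stretched exponentials, $W^\eps$
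has the same order as $\omega$.
\end{quote}

The following table gives the resulting orders of magnitude. Throughout, $\psi$ is assumed to
have a Gibbs measure, which is automatic in the first three rows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$\var_n\psi$ & $\var_n\phi$ & $\var_n\phi_\nu$, any $\psi$ & bound in \cite{CU}\\ \hline
exponential & exponential & exponential & $e^{-c\sqrt n}$\\
$e^{-cn^\gamma}$, $0<\gamma<1$ & $e^{-cn^\gamma}$ & $n^{1-\gamma}e^{-cn^\gamma}$
   & $e^{-dn^{\gamma/(1+\gamma)}}$\\
$n^{-q}$, $q>1$ & $n^{-q}$ & $n^{1-q}$ & $n^{2-q+\delta}$, for $q>3$\\
$n^{-1}$ & $n^{-a}$ & & \\
$n^{-q}$, $0<q<1$ & $(\log n)^{-a}$ & &
\end{tabular}
\end{center}

\noindent No entry of the two middle columns can be improved. In the last two rows $a>0$
depends on $\psi$ and can be arbitrarily small.

\medskip
Much has been proved since~\cite{CU}. Pollicott and Kempton~\cite{PK} treated summable
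variation on full shifts, and Kempton~\cite{K} treated subshifts of finite type under a mixing
condition on the fibers. Their estimates lose one moment: the hypothesis
$\sum n^{d+1}\var_n\psi<\infty$ gives $\sum n^{d}\var_n\phi<\infty$. Verbitskiy~\cite{V} showed
that a $g$--measure with summable variation is mapped to a $g$--measure. By~\cite{V} and by
Redig and Wang~\cite{RW}, exponential decay is preserved on full shifts, and in~\cite{RW} a
power law is turned into a power law with a smaller exponent. For fiber mixing factors of
subshifts of finite type, Yoo~\cite{Y} dealt with Markov measures, following~\cite{CU03}, and
Piraino~\cite{P1,P2} proved that the H\"older, Walters and Bowen classes are each preserved.
The paper~\cite{P2} is the closest to ours. In particular, the Gibbs property of $\nu$ and the
upper bounds in the first row of the table are known. For $\psi$ of summable variation,
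\cite{P2} gives a potential in the larger class of Walters. To our knowledge the preservation
of summable variation, the general bound and its optimality are new.

We borrow several ideas. Our $\phi$ is the potential used in~\cite{PK,K,P2}, and the use of
conditional Gibbs measures on fibers follows~\cite{V}. Renewal sequences are a familiar tool
for chains of infinite order, see~\cite{BFG}, and recursively chosen scales appear
in~\cite{P2}. Johansson, \"Oberg and Pollicott~\cite{JOP} hid a long range Ising model in a
fiber, with spare symbols for normalization, to obtain a factor which is not a $g$--measure.
Our examples use the same device with a different Ising model. The main new ingredient of the
upper bound is Lemma~\ref{lem-recursion}, in which the error made at a site is multiplied by
the influence of that site on the origin.

\medskip
Section~\ref{sec-background} fixes notation and defines $W^\eps$. Section~\ref{sec-main} states
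the two theorems and derives the upper bound from two lemmas. In Section~\ref{sec-classes} we
characterize the preserved moduli and establish the table. Section~\ref{sec-comments} says what
remains open. The proofs of the lemmas and of the lower bound occupy Section~\ref{sec-proofs}.

\section{Background Material}\label{sec-background}

\subsection{Symbolic dynamics}

Let $A$ be a finite alphabet, $\N=\{0,1,\dots\}$, and let $T$ be the shift on $A^\N$. We write
$x_m^n=x_m\cdots x_n$. A \emph{subshift of finite type} (SFT) is a set $X\subset A^\N$ defined
by finitely many forbidden words. It is a \emph{topological Markov chain} if these have length
two. A word $w$ is \emph{admissible} if it occurs in $X$, and $[w]$ is the set of points of $X$
beginning with $w$. ``Mixing'' means topologically mixing. For $F:X\to\R$ we put
$\|F\|=\sup|F|$, $S_nF=\sum_{i=0}^{n-1}F\circ T^i$ and
\[
\var_nF=\sup\{|F(x)-F(z)|:\ x,z\in X,\ x_0^n=z_0^n\}.
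\]
The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\subsection{Thermodynamic formalism}\label{sec-thermo}

Let $X$ be a mixing SFT. A \emph{potential} is a continuous function $\psi:X\to\R$. Its Ruelle
operator is $\cL_\psi F(x)=\sum_{Tz=x}e^{\psi(z)}F(z)$, and $\psi$ is a \emph{$g$--potential}
if $\cL_\psi1=1$.

\begin{definition}
A $T$--invariant probability measure $\mu$ is a \emph{Gibbs measure} for $\psi$ if there are
$C\geq1$ and $P=P(\psi)\in\R$, the pressure, such that
\begin{equation}\label{gibbs}
C^{-1}\leq\frac{\mu[x_0^{n-1}]}{\exp(S_n\psi(x)-nP)}\leq C\qquad(x\in X,\ n\geq1).
\end{equation}
If $\log(\mu[x_0^n]/\mu[x_1^n])$ converges uniformly, its limit is the \emph{canonical
potential} $\phi_\mu$.
\end{definition}

We use three classical facts.

\smallskip\noindent{\bf (F1)} A potential $\psi$ has a Gibbs measure if and only if it satisfies
Bowen's condition $b_\psi:=\sup_{n\geq1}\var_{n-1}S_n\psi<\infty$. The Gibbs measure is then
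unique~\cite{B,W01}, and we denote it by $\mu_\psi$.

\smallskip\noindent{\bf (F2)} If a $g$--potential $\psi$ satisfies Bowen's condition, then
$P(\psi)=0$ and $\cL_\psi^*\mu_\psi=\mu_\psi$, because a probability measure fixed by
$\cL_\psi^*$ is invariant and satisfies~\eqref{gibbs} with $P=0$. Hence
$\mu_\psi[x_0^n]=\int_{[x_1^n]}e^{\psi(x_0z)}\,d\mu_\psi(z)$ for large $n$, and $\psi$ is the
canonical potential of $\mu_\psi$.

\smallskip\noindent{\bf (F3)} If $\sum_n\var_n\psi<\infty$, then $\psi$ satisfies Bowen's
condition. If also $P(\psi)=0$, then $\cL_\psi^r1$ converges uniformly to a continuous function
$h>0$ as $r\to\infty$~\cite{W75}.

\smallskip
In the situation of (F3), $\psi+\log h-\log h\circ T$ is a $g$--potential with Gibbs measure
$\mu=\mu_\psi$, and $\var_n\log h\leq\sum_{k>n}\var_k\psi$ for large $n$. By (F2),
\begin{equation}\label{canonical}
\phi_\mu=\psi+\log h-\log h\circ T,\qquad
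\var_n\phi_\mu\leq2\sum_{k\geq n}\var_k\psi\quad\text{for large }n.
\end{equation}

\subsection{Moduli, envelopes and renewal sequences}

A \emph{modulus} is a non--increasing positive sequence $\omega=(\omega_n)_{n\geq1}$ which tends
to $0$, scaled so that $\omega_1=1$. Every potential satisfies $\var_n\psi=O(\omega_n)$ for some
modulus.

\begin{definition}[Envelopes]\label{def-envelope}
Let $\omega$ be a modulus, $\eps\in(0,1)$ and $\rho=1-\eps$. The \emph{envelope}
$W=W^\eps=(W_n)_{n\geq0}$ and the integers $0=t_0<t_1<\cdots$ are defined as follows. Put
$W_0=1$. If $l\geq1$ and $W$ is known up to $t_{l-1}$, put
\[
\Phi_l(n)=\sum_{i=0}^{t_{l-1}}W_i\,\omega_{n-i}\quad(n>t_{l-1}),\qquad
t_l=\max\{n>t_{l-1}:\ \Phi_l(n)\geq\eps\rho^l\},
\]
and $W_n=\rho^l$ for $t_{l-1}<n\leq t_l$.
\end{definition}

The function $\Phi_l$ decreases to $0$ and $\Phi_l(t_{l-1}+1)\geq\rho^{l-1}$. So $t_l$ is well
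defined, and
\begin{equation}\label{threshold}
\Phi_l(n)\geq\eps\rho^l\ \text{ if }t_{l-1}<n\leq t_l,\qquad
\Phi_l(n)<\eps\rho^l\ \text{ if }n>t_l .
\end{equation}

For summable moduli there is a more familiar family of sequences, which turns out to be
equivalent to the envelopes (Lemma~\ref{lem-solve}).

\begin{definition}[Renewal sequences]
If $\omega$ is summable, let $p$ be the probability distribution $p_n=\omega_n/\sum_k\omega_k$ on
$\{1,2,\dots\}$, and let $p^{*k}$ be its $k$th convolution power. For $\theta\in(0,1)$ put
\[
U^\theta_n=\sum_{k\geq0}\theta^kp^{*k}_n,\qquad R^\theta_n=\sum_{m\geq n}U^\theta_m .
\]
\end{definition}

We have $U^\theta_0=1$, $0<U_n^\theta\leq1$, $R_0^\theta=1/(1-\theta)$, and
\begin{equation}\label{renewal}
U^\theta_n=\theta\sum_{i=0}^{n-1}U^\theta_i\,p_{n-i}\qquad(n\geq1).
\end{equation}

\section{Main Result}\label{sec-main}

\noindent{\bf Amalgamation map.} Let $X\subset A^\N$ be a mixing topological Markov chain. A map
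$\pi:A\to B$ acts letter by letter on words and sequences, and we put $Y=\pi X$.
Following~\cite{Y,P2}, we call $\pi$ \emph{fiber mixing} if there is $N\geq1$ with the following
property. Whenever $u_0^N$ and $v_0^N$ are admissible words with the same image, there is an
admissible word $w_0^N$ with that image such that $w_0=u_0$ and $w_N=v_N$. On the full shift,
which is the setting of~\cite{CU}, every $\pi$ is fiber mixing with $N=1$.

Under this condition, two admissible words of $Y$ which overlap in $N+1$ letters can be glued
into an admissible word. So $Y$ is a mixing SFT, and Section~\ref{sec-thermo} applies to it.

For $x\in X$ and $m\in\N$ let
\[
\cF_m(x)=\{z\in X:\ \pi z=\pi x,\ T^mz=T^mx\},\qquad
Z_m(x)=\sum_{z\in\cF_m(x)}e^{S_m\psi(z)}.
\]

\begin{theorem}\label{thm-upper}
Let $\pi:X\to Y$ be fiber mixing, let $\psi$ be a potential on $X$ which has a Gibbs measure, and
let $\omega$ be any modulus with $\var_n\psi=O(\omega_n)$. Then
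\begin{equation}\label{phi}
\phi(\pi x)=\lim_{m\to\infty}\log\frac{Z_{m+1}(x)}{Z_m(Tx)}-P(\psi)
\end{equation}
defines a potential of zero pressure on $Y$, whose Gibbs measure is
$\nu=\mu_\psi\circ\pi^{-1}$. Moreover:
\begin{enumerate}
\item[(i)] $\var_n\phi=O(W^\eps_n)$ for some $\eps\in(0,1)$.
\item[(ii)] If $\psi$ is a $g$--potential, then so is $\phi$, and $\phi=\phi_\nu$.
\item[(iii)] If $\omega$ is summable, then $\phi$ has summable variation, $\phi_\nu$ exists,
and for some $\theta\in(0,1)$
\[
\var_n\phi=O(U^\theta_n),\qquad\var_n\phi_\nu=O(R^\theta_n).
\]
\end{enumerate}
\end{theorem}

These bounds are optimal for every modulus, even when only two symbols of a full shift are
merged.

\begin{theorem}\label{thm-lower}
Let $A$ have six symbols, let $\pi$ identify two of them, and let $\omega$ be a modulus. Write
$\nu=\mu_\psi\circ\pi^{-1}$.
\begin{enumerate}
\item[(i)] For each $\eps\in(0,1)$ there is a $g$--potential $\psi$ on $A^\N$ which has a Gibbs
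measure and satisfies $\var_n\psi=O(\omega_n)$, such that
$\var_n\phi_\nu\geq(1-\eps)W^\eps_n$ for all $n$.
\item[(ii)] If $\omega$ is summable, then for each $\theta\in(0,1)$ there are $c>0$ and a
potential $\psi$ on $A^\N$ with $\var_n\psi=O(\omega_n)$, such that
$\var_n\phi_\nu\geq cR^\theta_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-any}
By~\eqref{canonical}, in case (ii) \emph{every} potential $\phi'$ with Gibbs measure $\nu$
satisfies $\sum_{m\geq n}\var_m\phi'\geq\frac c2\sum_{m\geq n}U_m^\theta$ for large $n$. So no
other choice of potential improves the bound $O(U^\theta_n)$ at the level of tail sums.
\end{remark}

Theorem~\ref{thm-lower} is proved in Section~\ref{sec-lower}. For Theorem~\ref{thm-upper} we need
two lemmas, proved in Sections~\ref{sec-recursion} and~\ref{sec-solve}. For continuous
$F:X\to\R$ define the fiber averages and their oscillations by
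\begin{gather*}
E_mF(x)=\frac1{Z_m(x)}\sum_{z\in\cF_m(x)}e^{S_m\psi(z)}F(z),\\
I_m(F)=\sup\{|E_mF(x)-E_mF(x')|:\ (\pi x)_0^m=(\pi x')_0^m\}.
\end{gather*}

\begin{lemma}[Loss of memory along fibers]\label{lem-recursion}
Let $\pi$ be fiber mixing with constant $N$, and let $\psi$ satisfy Bowen's condition. There is
$\kappa\in(0,1)$ such that, for all continuous $F$ and all $0\leq n\leq m-N$,
\[
I_m(F)\leq\kappa\,I_n(F)+2\sum_{i=0}^{n-1}I_i(F)\var_{m-N-i}\psi+\var_{m-N}F .
\]
\end{lemma}

Call a non--negative sequence $(u_m)_{m\geq0}$ \emph{$\omega$--controlled} if there are
$\kappa\in(0,1)$, $K>0$ and $N\in\N$ such that
\begin{equation}\label{controlled}
u_m\leq\kappa u_n+K\Big(\omega_{m-N}+\sum_{i=0}^{n-1}u_i\,\omega_{m-N-i}\Big)
\qquad(m>N,\ 0\leq n\leq m-N).
\end{equation}

\begin{lemma}[Extremal controlled sequences]\label{lem-solve}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] Each $W^\eps$ is $\omega$--controlled. Each $\omega$--controlled sequence is
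$O(W^\eps)$ for some $\eps$.
\item[(b)] Let $\omega$ be summable. Each $U^\theta$ is $O(W^\eps)$ for some $\eps$. Each
$\omega$--controlled sequence, in particular each $W^\eps$, is $O(U^\theta)$ for some $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Subtracting a constant from $\psi$, we assume $P(\psi)=0$. By (F2) this leaves a $g$--potential
unchanged. For $w\in B^n$ let
\[
F_w(z)=\sum_{u\in A^n:\ \pi u=w,\ uz\in X}e^{S_n\psi(uz)} .
\]
Directly from the definitions,
\begin{equation}\label{ratio}
\frac{Z_{m+n}(x)}{Z_m(T^nx)}=E_mF_w(T^nx),\qquad\text{where }w=(\pi x)_0^{n-1}.
\end{equation}

\smallskip\noindent\emph{Convergence.} For a letter $b\in B$ we have
$\var_nF_b\leq|A|e^{\|\psi\|}\var_n\psi$. By Lemma~\ref{lem-recursion} the sequence $I_m(F_b)$ is
$\omega$--controlled, with constants independent of $b$. So
$I_m:=\max_bI_m(F_b)$ is $\omega$--controlled too, and Lemma~\ref{lem-solve} gives
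$I_m=O(W_m^\eps)$ for some $\eps$. In particular $I_m\to0$.

If $k\geq m$, then $\cF_k(x)$ is a disjoint union of sets $\cF_m(z)$, on each of which
$S_k\psi-S_m\psi$ is constant. Hence $E_kF_b(x)$ is an average of values of $E_mF_b$ on the fiber
of $x$. It follows that $|E_kF_b(x)-E_{k'}F_b(x')|\leq I_m$ whenever $k,k'\geq m$ and
$(\pi x)_0^m=(\pi x')_0^m$. Therefore $E_mF_b$ converges uniformly to $G_b\circ\pi$, for a
function $G_b:Y\to[0,\infty)$ with $\var_mG_b\leq I_m$. Put $G(y)=G_{y_0}(Ty)$. Using~\eqref{ratio}
for one letter at a time, we get
\begin{equation}\label{product}
\lim_{m\to\infty}\frac{Z_{m+n}(x)}{Z_m(T^nx)}=\prod_{i=0}^{n-1}G(T^i\pi x).
\end{equation}

\smallskip\noindent\emph{The Gibbs inequality.} We claim that the ratio~\eqref{ratio} is
$\asymp\nu[w]$, uniformly in $x$, $n\geq1$ and $m\geq N$. The upper bound holds because
$F_w\leq C\nu[w]$ by~\eqref{gibbs}.

For the lower bound, take an admissible $u$ with $\pi u=w$, and $z\in\cF_m(T^nx)$. By fiber mixing
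we can change the last $N$ letters of $u$ to get an admissible $\hat u$ with $\pi\hat u=w$ and
$\hat u_{n-1}=x_{n-1}$. (If $n\leq N$, take $\hat u=x_0^{n-1}$.) We can also change the first $N$
letters of $z$ to get $\hat z\in\cF_m(T^nx)$ with $\hat z_0=x_n$. Then
$\hat u\hat z\in\cF_{m+n}(x)$, and the map $(u,z)\mapsto\hat u\hat z$ is at most
$|A|^{2N}$--to--one. Applying~\eqref{gibbs} to the unchanged prefix of $u$, we find
\[
e^{S_{m+n}\psi(\hat u\hat z)}\geq C^{-1}e^{-3N\|\psi\|}\,\mu_\psi[u]\,e^{S_m\psi(z)} .
\]
Summation over $u$ and $z$ proves the claim.

The case $n=1$ shows that $\inf G>0$. So $\phi=\log G$ is a potential, and it satisfies~\eqref{phi}.
By the claim and~\eqref{product}, $\nu$ is a Gibbs measure for $\phi$ with pressure zero.

\smallskip\noindent\emph{The three assertions.} We have $\var_n\phi\leq I_{n-1}/\inf G$ and
$W^\eps_{n-1}\leq W^\eps_n/(1-\eps)$, which gives (i). If $\psi$ is a $g$--potential, then
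$\sum_bF_b=1$, so $\sum_bG_b=1$. If $by\notin Y$, then $F_b$ vanishes on $\pi^{-1}y$ and
$G_b(y)=0$. Hence $\cL_\phi1=1$, and (ii) follows from (F2). Finally, (iii) follows from (i),
Lemma~\ref{lem-solve}(b), the summability of $U^\theta$, and~\eqref{canonical} applied to $\phi$.
\end{proof}

\section{Application to classes of potentials}\label{sec-classes}

In this section $\pi$, $\psi$, $\nu$ and $\phi$ are as in Theorem~\ref{thm-upper}. We begin with
Question~\ref{q-one}.

\begin{corollary}
Let $d\geq0$. If $\sum_nn^d\var_n\psi<\infty$, then $\sum_nn^d\var_n\phi<\infty$.
\end{corollary}

\begin{proof}
Take $\omega_n$ proportional to $\var_n\psi+2^{-n}$. Since
$(n_1+\dots+n_k)^d\leq k^d(n_1^d+\dots+n_k^d)$, we have
$\sum_{n\geq1}n^dU_n^\theta\leq\sum_{k\geq1}\theta^kk^{d+1}\sum_nn^dp_n<\infty$.
\end{proof}

Next we determine the moduli which are preserved.

\begin{corollary}\label{cor-closed}
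For a modulus $\omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] The class of Gibbs measures on full shifts which have a $g$--potential with variations
$O(\omega_n)$ is closed under amalgamation.
\item[(b)] $W^\eps=O(\omega)$ for all $\eps\in(0,1)$.
\item[(c)] $\omega$ is summable and $U^\theta=O(\omega)$ for all $\theta\in(0,1)$.
\end{enumerate}
When they hold, $\var_n\psi=O(\omega_n)$ implies $\var_n\phi=O(\omega_n)$ for every fiber mixing
$\pi$, whether or not $\psi$ is a $g$--potential.
\end{corollary}

\begin{proof}
Theorems~\ref{thm-upper} and~\ref{thm-lower}(i), together with (F2), give the equivalence of (a)
and (b), and the last assertion. By Lemma~\ref{lem-solve}(b), it remains to see that (b) forces
summability. For $l\geq1$ and $t_l<m\leq t_{l+1}$, \eqref{threshold} gives
\[
\omega_m\sum_{i=0}^{t_{l-1}}W_i\leq\Phi_l(m)<\frac\eps\rho\,W_m .
\]
This shows that $\omega=O(W)$, and that $W$ is summable if $W=O(\omega)$.
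\end{proof}

Condition (c) holds for subexponential sequences in the sense of~\cite{CNW}. We include the
standard argument.

\begin{corollary}\label{cor-subexp}
Suppose that $\omega$ is summable, that $\omega_{n+1}/\omega_n\to1$, and that
\begin{equation}\label{subexp}
\lim_{r\to\infty}\limsup_{n\to\infty}\frac1{\omega_n}\sum_{j=r}^{n-r}\omega_j\omega_{n-j}=0 .
\end{equation}
If $\var_n\psi=O(\omega_n)$, then
\[
\var_n\phi=O(\omega_n),\qquad\var_n\phi_\nu=O\Big(\sum_{m\geq n}\omega_m\Big),
\]
and each of these orders is attained for some $\psi$ and $\pi$. This applies to $\omega_n$
proportional to $n^{-q}$ with $q>1$, or to $e^{-cn^\gamma}$ with $c>0$ and $0<\gamma<1$.
\end{corollary}

\begin{proof}
Fix $\theta$, and $\delta>0$ with $\delta+\theta(1+\delta)<1$. Choose $r\geq1$ and $n_0>2r$ such
that $\sum_{j=r}^{n-r}p_jp_{n-j}\leq\delta p_n$ and $p_{n-r}\leq(1+\delta)p_n$ for $n\geq n_0$.
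Let $n\geq n_0$ and suppose that $U_i^\theta\leq Cp_i$ for $1\leq i<n$. Splitting~\eqref{renewal}
into the ranges $i<r$, $r\leq i\leq n-r$ and $i>n-r$, we obtain
\[
U^\theta_n\leq\big((1+\delta)r+C\delta+C\theta(1+\delta)\big)p_n\leq Cp_n
\]
provided $C$ is large. By induction $U^\theta=O(p)$. Since $U^\theta\geq\theta p$, we get
$U_n^\theta\asymp\omega_n$, and likewise $W_n^\eps\asymp\omega_n$ by the previous corollary and its
proof. Now apply the two theorems.

To check~\eqref{subexp} in the examples, let $j\leq n/2$. For the power law use
$\omega_{n-j}\leq2^q\omega_n$. For the stretched exponential use
$j^\gamma+(n-j)^\gamma-n^\gamma\geq(1-\gamma)j^\gamma$.
\end{proof}

\begin{remark}
If $\omega_n=\lambda^{n-1}$ with $0<\lambda<1$, then
$U_n^\theta=\theta(1-\lambda)(\lambda+\theta(1-\lambda))^{n-1}$ for $n\geq1$. We recover the
preservation of H\"older continuity, and we see that $\lambda$ alone gives no control on the new
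exponential rate.
\end{remark}

For power laws which are not summable the loss is real, and severe.

\begin{corollary}
Suppose that $\var_n\psi=O(n^{-q})$. If $q=1$, then $\var_n\phi=O(n^{-a})$ for some $a>0$. If
$0<q<1$, then $\var_n\phi=O((\log n)^{-a})$ for some $a>0$. In both cases, for every prescribed
$a>0$ the bound fails for some $g$--potential on a full shift.
\end{corollary}

\begin{proof}
We estimate the envelopes of $\omega_n=n^{-q}$. Put $\tau_l=t_l+1$ and $V_l=\sum_{i=0}^{t_l}W_i$, so
that $\rho^l\tau_l\leq V_l\leq\tau_l$. From~\eqref{threshold} at $n=\tau_l$ and at $n=t_l$ we get
\[
\tau_l^q\geq\tau_{l-1}/\eps,\qquad\eps\rho^l(\tau_l-\tau_{l-1})^q\leq V_{l-1}.
\]
If $q=1$, the second inequality gives $V_l\leq(1+1/\eps)V_{l-1}$, and so
$\eps^{-l}\leq\tau_l\leq((1+1/\eps)/\rho)^l$. Hence $\rho\,n^{-a_1}\leq W_n\leq n^{-a_2}$ for
$n\geq1$, with $a_1=\log\rho/\log\eps$ and some $a_2>0$.

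If $q<1$, we get $0<\log\tau_l-q^{-1}\log\tau_{l-1}=O(l)$, so $q^l\log\tau_l$ increases to a finite
positive limit. Hence $W_n\asymp(\log n)^{-a_1}$ for $n\geq2$, with $a_1=\log\rho/\log q$.

In both cases $a_1\to0$ as $\eps\to0$. Apply Theorems~\ref{thm-upper}(i) and~\ref{thm-lower}(i).
\end{proof}

\section{Comments and Open Questions}\label{sec-comments}

The two hypotheses of Theorem~\ref{thm-upper} cannot simply be dropped. Without fiber mixing,
the canonical potential of a hidden Markov measure may fail to exist~\cite{CU03}. If one starts
from a $g$--measure without requiring~\eqref{gibbs}, then variations of order $1/n$ are compatible
with a factor which has no continuous $g$--function~\cite{JOP}.

For the moduli of Corollary~\ref{cor-subexp}, the only loss occurs in the passage~\eqref{canonical}
from $\phi$ to $\phi_\nu$, that is, in adding a coboundary. When $\omega$ is not summable and
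$\psi$ is not a $g$--potential, we bound the variations of $\phi$ but assert nothing about
$\phi_\nu$.

Our pointwise lower bounds concern the canonical potential. For arbitrary potentials of $\nu$ we
only have the lower bound on tail sums in Remark~\ref{rem-any}. So we do not know whether, for
summable $\omega$, condition (c) of Corollary~\ref{cor-closed} is still necessary when
``$g$--potential'' is replaced by ``potential'' in (a). We have shown that it is sufficient.

\section{Proofs}\label{sec-proofs}

\subsection{Preliminary result: a lower bound for Ising correlations}

Given couplings $J_{jl}\geq0$ for $0\leq j<l\leq L$, let $\langle\cdot\rangle$ denote expectation on
$\{-1,1\}^{L+1}$ with weights proportional to $\exp\sum_{j<l}J_{jl}\sigma_j\sigma_l$. Griffiths'
inequalities~\cite{G,KS} state that the expectation of any product of spins is non--negative, and
is a non--decreasing function of each coupling.

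\begin{lemma}\label{lem-ising}
For each $\rho\in(0,1)$ there is $\Lambda(\rho)>0$, independent of $L$, with the following property.
If $\sum_{j<l}\rho^jJ_{jl}\geq\Lambda(\rho)\rho^l$ for $1\leq l\leq L$, then
$\langle\sigma_0\sigma_L\rangle\geq\rho^L$.
\end{lemma}

\begin{proof}
Choose an integer $D$ with $\rho^D\leq1/2$, and let $\Lambda=2+D\rho^{-D}\artanh\rho$. Write
$\langle\cdot\rangle_l$ for the model which has only the spins $\sigma_0,\dots,\sigma_l$. We prove
$\langle\sigma_0\sigma_l\rangle_l\geq\rho^l$ by induction, the case $l=0$ being trivial.

By the induction hypothesis and monotonicity, $\langle\sigma_0\sigma_j\rangle_{l-1}\geq\rho^j$ for
all $j<l$. Let $0\leq J'_j\leq J_{jl}$ and $\Gamma=\sum_{j<l}J'_j\sigma_j$. Lowering each $J_{jl}$ to
$J'_j$ and summing over $\sigma_l$, we get
\begin{equation}\label{addspin}
\langle\sigma_0\sigma_l\rangle_l\geq
\frac{\langle\sigma_0\sinh\Gamma\rangle_{l-1}}{\langle\cosh\Gamma\rangle_{l-1}} .
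\end{equation}
If $J_{jl}\geq\artanh\rho$ for some $j$, keep this coupling only. The right side
of~\eqref{addspin} is then $\tanh(J_{jl})\langle\sigma_0\sigma_j\rangle_{l-1}\geq\rho^{j+1}\geq\rho^l$.

Otherwise, the choice of $\Lambda$ gives $\sum_{j\leq l-D}\rho^jJ_{jl}\geq2\rho^l$. Choose $J'$
supported on $j\leq l-D$ with $\sum_j\rho^jJ'_j=2\rho^l$. Then $\sum_jJ'_j\leq2\rho^D\leq1$, so
$\cosh\Gamma<2$. Every term of the power series of $\sigma_0\sinh\Gamma$ has non--negative
expectation, so
$\langle\sigma_0\sinh\Gamma\rangle_{l-1}\geq\langle\sigma_0\Gamma\rangle_{l-1}\geq2\rho^l$. Again the
right side of~\eqref{addspin} is at least $\rho^l$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-recursion}}\label{sec-recursion}

Let $Q$ and $Q'$ be probability measures on a finite set, with $Q'$ proportional to $e^HQ$ and
$|H|\leq\delta$. Then $Q'\geq e^{-2\delta}Q$, so for every function $f$
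\begin{equation}\label{tilt}
|Q'(f)-Q(f)|\leq(1-e^{-2\delta})(\max f-\min f)\leq2\delta\,(\max f-\min f).
\end{equation}

\subsubsection{A common space for two boundary conditions}

Fix $x,x'$ with $(\pi x)_0^m=(\pi x')_0^m$, put $r=m-N\geq n$, and let
\[
\Omega=\{(z,z')\in\cF_m(x)\times\cF_m(x'):\ z_i=z'_i\text{ for }0\leq i\leq r\}.
\]
For $z\in\cF_m(x)$ let $c(z)$ be the number of $z'$ with $(z,z')\in\Omega$. It is the number of
admissible words with image $(\pi x)_r^m$ which start with $z_r$ and end with $x'_m$. So it depends
only on $z_r$, and $1\leq c(z)\leq|A|^N$ by fiber mixing. Define $c'(z')$ symmetrically. Consider
the probability measures on $\Omega$ given by
\begin{align*}
Q(z,z')&\propto\frac1{c(z)}\exp S_m\psi(z),\\
Q_k(z,z')&\propto\frac1{c'(z')}
\exp\Big(\sum_{i=0}^{k-1}\psi(T^iz)+\sum_{i=k}^{m-1}\psi(T^iz')\Big)\qquad(0\leq k\leq n),
\end{align*}
and let $f(z,z')=F(z)$. The first marginal of $Q$ is the distribution defining $E_mF(x)$, and the
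second marginal of $Q_0$ is the one defining $E_mF(x')$. Therefore
\begin{equation}\label{ends}
Q(f)=E_mF(x),\qquad|Q_0(f)-E_mF(x')|\leq\var_rF .
\end{equation}

\subsubsection{Averaging over the first sites}

Let $k\leq n$. The elements of $\Omega$ with given $(T^kz,T^kz')$ are obtained by varying the common
prefix of length $k$. Since $z_k=z'_k$, they correspond bijectively to the points of $\cF_k(z)$. On
this set $c$ and $c'$ are constant, and each of $Q_k,Q_{k+1},\dots,Q_n$ and $Q$ has weights
proportional to $e^{S_k\psi(z)}$. Under all these measures, therefore, $f$ has the same expectation
as
\[
f_k(z,z')=E_kF(z).
\]
All points of $\cF_m(x)$ have the same image, so $\max f_k-\min f_k\leq I_k(F)$.

\subsubsection{Telescoping}

For $k<n$, the measure $Q_{k+1}$ is proportional to $\exp(\psi(T^kz)-\psi(T^kz'))\,Q_k$.
Applying~\eqref{tilt} to $f_k$, we get
\begin{equation}\label{small}
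|Q_{k+1}(f)-Q_k(f)|\leq2\,I_k(F)\var_{r-k}\psi .
\end{equation}
Next, $Q$ is proportional to $e^HQ_n$ with
\[
H=\log\frac{c'(z')}{c(z)}+\sum_{i=n}^{m-1}\big(\psi(T^iz)-\psi(T^iz')\big).
\]
The sum over $n\leq i\leq r$ is at most $b_\psi$ in absolute value. Hence
$|H|\leq\delta:=b_\psi+2N\|\psi\|+N\log|A|$. Fix $\kappa\in(0,1)$ with $\kappa\geq1-e^{-2\delta}$.
Applying~\eqref{tilt} to $f_n$, we get
\begin{equation}\label{large}
|Q(f)-Q_n(f)|\leq\kappa\,I_n(F).
\end{equation}
The lemma follows by adding~\eqref{ends}, \eqref{small} and~\eqref{large}.\qed

\subsection{Proof of Lemma~\ref{lem-solve}}\label{sec-solve}

\subsubsection{Envelopes}

Let $t_{l-1}<m\leq t_l$ and $0\leq n\leq m$. If $n\leq t_{l-1}$, then $W_m\leq\rho W_n$. If
$n>t_{l-1}$, then $W_m\leq\eps^{-1}\Phi_l(m)\leq\eps^{-1}\sum_{i<n}W_i\omega_{m-i}$
by~\eqref{threshold}. So $W$ satisfies~\eqref{controlled} with $\kappa=\rho$, $K=1/\eps$ and $N=0$.

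Conversely, let $u$ satisfy~\eqref{controlled}. Choose $\eps$ so small that
$\kappa+2K\eps\leq\rho^{N+1}$, and $C\geq1$ such that $u_i\leq CW_i$ for $i\leq t_{N+1}$. Let
$m>t_{N+1}$ and assume $u_i\leq CW_i$ for all $i<m$. There is $l\geq1$ with
$t_{l+N}<m\leq t_{l+N+1}$. Put $n=t_{l-1}+1$. Then $n\leq t_l<m-N$, so
\[
\omega_{m-N}\leq\Phi_l(m-N)<\eps\rho^l .
\]
Now~\eqref{controlled} gives
\[
u_m\leq C\kappa\rho^l+K(1+C)\eps\rho^l\leq C\rho^{l+N+1}=CW_m .
\]
This proves (a).

\subsubsection{Renewal sequences are dominated by envelopes}

Let $\omega$ be summable, and put $u_n=\sup_{m\geq n}U^\theta_m$. For $m'\geq m\geq n$ and $m\geq1$,
\eqref{renewal} and the monotonicity of $p$ give
\[
U^\theta_{m'}\leq\theta u_n+\sum_{i<n}u_i\,p_{m-i}.
\]
Taking the supremum over $m'$, we see that $u$ is $\omega$--controlled. By (a),
$U^\theta\leq u=O(W^\eps)$ for some $\eps$.

\subsubsection{An inequality for monotone distributions}

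Let $\xi_1,\xi_2,\dots$ be independent with law $p$, and $\Sigma_k=\xi_1+\dots+\xi_k$. For
$M,j\geq1$ we claim that
\begin{equation}\label{jump}
p_j\,\PP(\Sigma_{2M}\leq j)\leq\frac2{M+1}\,p_j^{*(M+1)} .
\end{equation}
Indeed, using exchangeability in the first and last steps, and the monotonicity of $p$ in the
inequality,
\begin{align*}
\frac{p_j^{*(M+1)}}{M+1}
&=\EE\Big[\frac{\xi_{M+1}}j;\ \Sigma_{M+1}=j\Big]
=\EE\Big[\Big(1-\frac{\Sigma_M}j\Big)p_{j-\Sigma_M};\ \Sigma_M<j\Big]\\
&\geq p_j\,\EE\Big[1-\frac{\Sigma_M}{\Sigma_{2M}};\ \Sigma_{2M}\leq j\Big]
=\frac{p_j}2\,\PP(\Sigma_{2M}\leq j).
\end{align*}

\subsubsection{Controlled sequences are dominated by renewal sequences}

Let $u$ satisfy~\eqref{controlled}. After changing $K$ we may replace $\omega$ by $p$ there. Let
$M\geq1$ and $L=2M+N$. Take $n=m-\ell$ in~\eqref{controlled}, multiply by $p^{*L}_\ell$, and sum
over $L\leq\ell\leq m$. For $m>N$ this gives
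\[
\PP(\Sigma_L\leq m)\,u_m\leq\kappa\,(p^{*L}*u)_m+Kp_{m-N}
+K\sum_{j=N+1}^m\PP(\Sigma_L<j)\,p_{j-N}\,u_{m-j}.
\]
We have $\PP(\Sigma_L<j)\leq\PP(\Sigma_{2M}\leq j-N)$ and $p_1^Np^{*k}_{j-N}\leq p_j^{*(k+N)}$. Put
$K'=Kp_1^{-N}$ and $\eta=2K'/(M+1)$. Then~\eqref{jump} yields
\begin{equation}\label{averaged}
\PP(\Sigma_L\leq m)\,u_m\leq\kappa\,(p^{*L}*u)_m+\eta\,(p^{*(M+N+1)}*u)_m+K'p_m^{*(N+1)}.
\end{equation}
Choose $M$ with $\kappa+\eta<1$, then $\theta<1$ with $\lambda:=(\kappa+\eta)\theta^{-L}<1$, and then
$m_0>N$ with $\PP(\Sigma_L\leq m_0)\geq(1+\lambda)/2$. Note that
$p^{*k}\leq p^{*k}*U^\theta\leq\theta^{-L}U^\theta$ for $k\leq L$.

The right side of~\eqref{averaged} involves only $u_0,\dots,u_{m-1}$. If $m\geq m_0$ and
$u_i\leq CU^\theta_i$ for $i<m$, we obtain
\[
\frac{1+\lambda}2\,u_m\leq(\lambda C+K'\theta^{-L})\,U_m^\theta .
\]
So $u_m\leq CU_m^\theta$ if $C\geq2K'\theta^{-L}/(1-\lambda)$. Since $U^\theta$ is positive, $C$ can
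also be chosen to cover all $m<m_0$. Induction completes the proof of (b).\qed

\subsection{Proof of Theorem~\ref{thm-lower}}\label{sec-lower}

The idea is to hide Ising spins at the positions $t_l$ of Definition~\ref{def-envelope}. All the
sites between $t_{j-1}$ and $t_j$ contribute to the couplings of the spin at $t_j$ with later spins.

\subsubsection{The alphabet and two potentials}

Let $A=\{0,\star,\mathsf v^+,\mathsf v^-,\mathsf h^+,\mathsf h^-\}$. The map $\pi$ sends
$\mathsf h^+$ and $\mathsf h^-$ to a single symbol $\mathsf h$ and fixes the other symbols. We call
$\mathsf v^\pm$ (visible) and $\mathsf h^\pm$ (hidden) \emph{marks}, with \emph{spin} $\pm1$. If the
marks of a finite word $w$ have spins $\sigma_0,\dots,\sigma_k$, from left to right, put
\[
H(w)=\begin{cases}\sigma_0(\sigma_{k-1}+\sigma_k)&\text{if }k\geq2,\\
\sigma_0\sigma_1&\text{if }k=1,\end{cases}
\]
and put $H(w)=0$ if $w$ has fewer than two marks.

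Call $w=w_0^m$ \emph{light} if it contains no $\star$, and if $\sum_{i=0}^a\omega_{b-i}\leq2$ whenever
$a<b$ are the positions of two consecutive marks of $w$. Let $H_1(w)=H(w)$ if $w$ is light, and
$H_1(w)=0$ otherwise. Let $H_2(w)$ be the value of $H$ on the longest suffix of $w$ which contains no
$\star$.

Given $\eps\in(0,1)$, put $\rho=1-\eps$, $\beta=\Lambda(\rho)/\eps^2$ and
$d_m=\omega_m-\omega_{m+1}$, and define
\[
\psi_s(x)=\beta\sum_{m\geq1}d_m\,H_s(x_0^m)\qquad(s=1,2).
\]
Since $|H_s|\leq2$, we have $\|\psi_s\|\leq2\beta$ and $\var_n\psi_s\leq4\beta\omega_{n+1}$.

\subsubsection{The $g$--potential and Bowen's condition}

For part (i) we take
\[
\psi(ax)=\psi_1(ax)-2\beta-\log10\quad(a\neq\star),\qquad
\psi(\star x)=\log\Big(1-\sum_{a\neq\star}e^{\psi(ax)}\Big).
\]
Each of the five terms of the last sum is at most $1/10$. So $\psi$ is a $g$--potential, and
$\var_n\psi\leq\var_n\psi_1$.

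To check Bowen's condition we first show that, for all $x$ and $n$,
\begin{equation}\label{crossing}
\sum_{0\leq i\leq n<k}d_{k-i}\,|H_1(x_i^k)|\leq12 .
\end{equation}
Consider the last two marks of $x$ in $[0,n]$ and the first two in $(n,\infty)$, as far as they
exist. A word $x_i^k$ which contributes to~\eqref{crossing} is light, and contains two consecutive
marks from this list, at positions $a<b$ say. There are at most three such pairs. For a given pair,
let $i_0\geq0$ be the least integer with $\sum_{j=i_0}^a\omega_{b-j}\leq2$. Lightness forces
$i\geq i_0$, and
\[
\sum_{i=i_0}^a\sum_{k\geq b}d_{k-i}=\sum_{i=i_0}^a\omega_{b-i}\leq2 .
\]
As $|H_1|\leq2$, this proves~\eqref{crossing}.

Now let $x_0^n=z_0^n$, and consider the differences $|\psi(T^ix)-\psi(T^iz)|$ for $i\leq n$. Those
with $x_i\neq\star$ add up to at most $24\beta$, by~\eqref{crossing}. If $x_i=\star$ and there is
another $\star$ in $(i,n]$, the difference is zero, because $H_1$ vanishes on words containing
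$\star$. The last $\star$ in $[0,n]$ contributes at most $\log2$. Thus $b_\psi\leq24\beta+\log2$, and
$\psi$ has a Gibbs measure by (F1).

\subsubsection{The hidden Ising model}\label{sec-hidden}

Let $(t_l)$ be the integers attached to $W^\eps$. Put $C_0=\{0\}$ and $C_j=(t_{j-1},t_j]\cap\Z$ for
$j\geq1$. Fix $L\geq1$. For signs $\alpha,\alpha'$, let $y^{\alpha\alpha'}$ be the sequence with
$\mathsf v^\alpha$ at $t_0=0$, with $\mathsf h$ at $t_1,\dots,t_{L-1}$, with $\mathsf v^{\alpha'}$ at
$t_L$, and with $0$ elsewhere. A point $x$ of its fiber is described by its spins
$\sigma_0=\alpha,\sigma_1,\dots,\sigma_{L-1},\sigma_L=\alpha'$.

Every subword of such an $x$ is light. Indeed, by~\eqref{threshold},
\[
\sum_{i=0}^{t_{l-1}}\omega_{t_l-i}\leq1+\sum_{i=0}^{t_{l-1}}\omega_{t_l+1-i}
\leq1+\rho^{1-l}\,\Phi_l(t_l+1)<2 .
\]
For $i\in C_j$ and $j<l\leq L$, the term $\sigma_j\sigma_l$ occurs in $H(x_i^k)$ exactly when
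$t_l\leq k<t_{l+2}$, the upper restriction being absent if $l+2>L$. Hence
\[
\sum_{i\geq0}\psi_1(T^ix)=\sum_{0\leq j<l\leq L}J_{jl}\,\sigma_j\sigma_l,
\]
where the couplings do not depend on $\alpha,\alpha'$ and satisfy
\begin{equation}\label{couplings}
J_{jl}\geq\beta\sum_{i\in C_j}\big(\omega_{t_l-i}-\omega_{t_{l+2}-i}\big)\geq0 .
\end{equation}
By~\eqref{threshold}, $\Phi_l(t_l)\geq\eps\rho^l$ and
$\Phi_l(t_{l+2})\leq\Phi_{l+1}(t_{l+2})<\eps\rho^{l+1}$. Therefore
\[
\sum_{j<l}\rho^jJ_{jl}\geq\beta\big(\Phi_l(t_l)-\Phi_l(t_{l+2})\big)\geq\beta\eps^2\rho^l
=\Lambda(\rho)\rho^l ,
\]
and Lemma~\ref{lem-ising} gives $\langle\sigma_0\sigma_L\rangle\geq\rho^L$. Let
$\Xi_{\alpha\alpha'}$ be the partition function of this model with $\sigma_0=\alpha$ and
$\sigma_L=\alpha'$. By spin flip symmetry,
\begin{equation}\label{cross}
\sum_{\alpha,\alpha'}\alpha\alpha'\log\Xi_{\alpha\alpha'}
=4\artanh\langle\sigma_0\sigma_L\rangle\geq4\rho^L .
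\end{equation}

\subsubsection{End of the proof of {\rm(i)}}

For $m\geq t_L$ and $\pi x=y^{\alpha\alpha'}$ we have
$Z_{m+1}(x)=(10e^{2\beta})^{-m-1}\,\Xi_{\alpha\alpha'}$, while $Z_m(Tx)$ does not depend on $\alpha$.
By~\eqref{phi}, Theorem~\ref{thm-upper}(ii) and~\eqref{cross},
\[
\sum_{\alpha,\alpha'}\alpha\alpha'\,\phi_\nu(y^{\alpha\alpha'})\geq4\rho^L .
\]
The sequences $y^{\alpha+}$ and $y^{\alpha-}$ agree before position $t_L$. So
$\var_n\phi_\nu\geq2\rho^L$ for $n<t_L$. For $n\in C_l$ take $L=l+1$ to obtain
$\var_n\phi_\nu\geq2\rho W_n^\eps$.

\subsubsection{Proof of {\rm(ii)}}

Let $\omega$ be summable, $\eps=(1-\theta)/2$ and $\psi=\psi_2$. We modify
Definition~\ref{def-envelope} by setting $W_i=1$ for all integers $i\leq0$, and by letting the sum
which defines $\Phi_l$ run over all integers $i\leq t_{l-1}$. As $\omega$ is summable, $\Phi_l$ is
still finite and decreases to $0$, and~\eqref{threshold} still holds. From now on $W$, $\Phi_l$,
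$t_l$, $C_j$ and $y^{\alpha\alpha'}$ refer to the modified construction, with
$C_0=\{i\in\Z:i\leq0\}$.

We first compare $W$ with $R=R^\theta$. Put $R_i=R_0$ for $i<0$. Then $R$ is non--increasing, and
summing~\eqref{renewal} gives $R_n=\theta\sum_{i<n}R_i\,p_{n-i}$ for $n\geq1$. Let $C=R_0/\rho$, so
that $R_n\leq CW_n$ for $n\leq t_1$. Suppose that $n\in C_{l+1}$ with $l\geq1$, and that
$R_i\leq CW_i$ for $i<n$. Since $p\leq\omega$ and $\theta+\eps=\rho$,
\[
R_n\leq\theta R_{t_{l-1}+1}+C\,\Phi_l(n)\leq C(\theta+\eps)\rho^l=CW_n .
\]
So $R\leq CW$ everywhere, and it suffices to prove $\var_n\phi_\nu\geq\rho W_n$.

For a sequence $y$ which ends with $0^\infty$, put
$Z(y)=\sum_{\pi x=y}\exp\sum_{i\geq0}\psi(T^ix)$. Both sums have finitely many non--zero terms.
By~\eqref{phi}, $e^{S_k\phi(y)}=e^{-kP(\psi)}Z(y)/Z(T^ky)$. By Theorem~\ref{thm-upper}(iii) we may
apply~\eqref{canonical} to $\phi$, with $h=\lim_r\cL_\phi^r1$. This gives
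\begin{equation}\label{twostep}
\exp\big(\phi_\nu(\star y)+\phi_\nu(y)\big)
=\frac1{h(Ty)\,Z(Ty)}\ \lim_{r\to\infty}e^{-(r+2)P(\psi)}\sum_{w\in B^r}Z(w{\star}y).
\end{equation}

Take $y=y^{\alpha\alpha'}$, and note that $Ty$ does not depend on $\alpha$. Number the positions of a
preimage $x$ of $w{\star}y$ from $-r-1$, so that the displayed $\star$ is at $-1$. If $k<0$, then
$H_2(x_i^k)$ depends only on the preimage of $w$. If $k\geq0$, then
$H_2(x_i^k)=H(x_{\max(i,0)}^k)$. Hence $Z(w{\star}y)$ is the product of a factor depending only on
$w$ and of an Ising partition function $\Xi^{(r)}_{\alpha\alpha'}$. Its couplings are computed as in
Section~\ref{sec-hidden}, except that all the sites $-r-1\leq i\leq0$ now contribute to the couplings
$J_{0l}$.

As $r\to\infty$ the couplings increase to finite limits which satisfy~\eqref{couplings}. The
derivation of~\eqref{cross} from~\eqref{couplings} used only~\eqref{threshold}, so~\eqref{cross}
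holds for the limiting model. Thus~\eqref{twostep} yields
\[
\sum_{\alpha,\alpha'}\alpha\alpha'
\big(\phi_\nu(\star y^{\alpha\alpha'})+\phi_\nu(y^{\alpha\alpha'})\big)\geq4\rho^L .
\]
For $n<t_L$ the left side is at most $4\var_n\phi_\nu$. For $0\leq n\in C_l$ take $L=l+1$ to obtain
$\var_n\phi_\nu\geq\rho W_n$.\qed

\end{document}
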